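\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tcO}{\widetilde{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\operatorname{Sparse}}

\title{Simpler Deterministic Approximation for Counting Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \#Knapsack problem, the input is a list of $n$ nonnegative integer weights and a capacity,
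and the output is the number of subsets that fit. Jin, Park, and Saha recently showed that this
number can be approximated deterministically, to relative error $\eps$, in
$\tcO(n^{2.4}/\eps^{1.4})$ time.

We give a short, self-contained proof of their theorem. We keep their even--odd partition of the
items, and replace their analysis of balanced subsets by a single inequality about the \emph{ranks}
of subset sums. It follows from one application of McDiarmid's inequality, through a swapping
argument of Ollivier and Villani. The algorithm then becomes a divide-and-conquer procedure in which
two sorted lists are merged by adding only those entries whose indices are close.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\#Knapsack is the counting version of the $0/1$ knapsack problem. An instance consists of
nonnegative integer weights $w_1,\ldots,w_n$ and an integer capacity $T \ge 0$, and its answer is
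\[
    N \coloneqq \Bigl\lvert \Bigl\{ I \subseteq \{1,\ldots,n\} : \sum_{i\in I} w_i \le T \Bigr\}\Bigr\rvert .
\]
Computing $N$ exactly is \#P-hard, so the question is how quickly it can be estimated to relative
error $\eps$.

On the \emph{randomized} side, the first polynomial-time scheme was the Markov chain algorithm of
Morris and Sinclair~\cite{MS04}. Dyer~\cite{Dyer03} combined rounding with dynamic programming to
obtain time $\tcO(n^{2.5}+n^2/\eps^2)$,\footnote{The notation $\tcO$ suppresses factors polynomial
in $\log(n/\eps)$.} and Feng and Jin~\cite{FJ25} reached $\tcO(n^{1.5}/\eps^2)$. Jin, Park, and Saha
lowered this to $\tcO(n/\eps^2)$ (see the account in~\cite{CMMZ26}). Most recently, Chen, Ma, Mao,
and Zhang~\cite{CMMZ26} gave an algorithm running in time $\cO(n+\eps^{-1-\eta})$ for every fixed
$\eta>0$.

The known \emph{deterministic} schemes (FPTASes) are slower. The first ones, by Gopalan et
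al.~\cite{GKMSVV11} and by \v{S}tefankovi\v{c}, Vempala, and Vigoda~\cite{SVV12}, take
$\tcO(n^3/\eps)$ time; see also~\cite{RT14,Halman16}. Gawrychowski, Markin, and Weimann~\cite{GMW18}
used divide-and-conquer to obtain $\tcO(n^{2.5}/\eps^{1.5})$. Jin, Park, and Saha~\cite{JPS26} added
a deterministic balancing technique and obtained $\tcO(n^{2.4}/\eps^{1.4})$. To our knowledge, this
is the best deterministic bound, and theirs is its only proof. That proof is considerably more
involved than the one in~\cite{GMW18}, which suggests the following question.
\begin{center}
    {\bf Question:} {\it Can the analysis of deterministic balancing be made as simple as the
    framework it speeds up?}
\end{center}

\paragraph*{Our Results.}
We give such an analysis. It proves the main theorem of~\cite{JPS26} with the same running time and
in the same model of computation.

\begin{theorem}
    \label{thm:main}
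    There is a deterministic algorithm that, given a \#Knapsack instance and $\eps\in(0,1)$,
    computes an integer $\widetilde N$ with $(1-\eps)N\le \widetilde N\le N$ in
    $\tcO(n^{2.4}/\eps^{1.4})$ time.
\end{theorem}

For an estimate in $[N,(1+\eps)N]$, run the algorithm with error $\eps/2$ and divide by $1-\eps/2$.
The only result we use without proof is McDiarmid's inequality.

\subsection{Technical Overview}

\paragraph*{Prior works on FPTAS for \#Knapsack.}
List the $2^m$ subsets of a group of $m$ items in order of weight, and call the place of a subset in
this list its \emph{rank}. To count the subsets under any capacity up to a factor $1+\delta$, it is
enough to store the weights at ranks roughly $1,(1+\delta),(1+\delta)^2,\ldots$, which gives
$\cO(m/\delta)$ entries. This way of indexing comes from~\cite{SVV12}. The algorithm
of~\cite{GMW18} computes a compressed list for each half of a group, and merges the two lists by
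forming all $\cO(m^2/\delta^2)$ pairs of entries.

Jin, Park, and Saha~\cite{JPS26} save a factor of about $\sqrt m$ in this merge. They deal the sorted
items alternately into halves $G_o$ and $G_e$, and keep only pairs of capacities whose prefix counts
are within a factor $m^{\tcO(\sqrt m)}$ of each other. The partition and the idea of this restriction
are theirs, and we use both. To justify the restriction, they prove that most feasible subsets can
be balanced by deleting $\tcO(\sqrt m)$ items. This takes a rounding scheme, a map into the rounded
instance, random swaps, and separate tail bounds for heavy and light items. A further argument is
then needed to pass from unbalanced subsets to the discarded pairs of the compressed lists.

\paragraph*{Balancing ranks.}
We bound each discarded pair directly. Suppose that the subset of rank $u$ in $G_o$ and the subset
of rank $v$ in $G_e$ fit in the knapsack together. Then there are at least $uv$ solutions. Our
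Balancing Lemma (Lemma~\ref{lem:balancing}) says that there are many more if $u$ and $v$ are far
apart: when their ratio is at least $2m^C$, the number of solutions is at least
$\frac14 e^{C^2/(2m)}uv$.

A pair of list entries with ranks $u$ and $v$ contributes at most $uv$ to the count. So for
$C=\tcO(\sqrt m)$, every pair with distant ranks is negligible on its own. There are only
polynomially many pairs, and we can drop all the distant ones.

\paragraph*{Proving the lemma.}
Replacing $G_e$ by a second copy of $G_o$ changes all counts by at most a factor of two. A solution
is then a pair $(X,Y)$ of subsets of $G_o$, and moving an item between $X$ and $Y$ preserves the
total weight. Let $d$ denote Hamming distance to the $u$ lightest subsets. If $v\ge 2m^Cu$, then at
least half of the $v$ lightest subsets have $d>C$, simply because Hamming balls are small. Hence
$d(Y)-d(X)\ge C$ for at least $uv/2$ solutions. But $d(Y)-d(X)$ is antisymmetric and Lipschitz, so
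it is rarely this large. This last step is adapted from Ollivier and Villani's proof of a curved
Brunn--Minkowski inequality on the hypercube~\cite{OV12}.

The argument never compares an item's weight with a weight discrepancy. This is why it needs neither
rounding nor a distinction between heavy and light items.

\subsection{Open Problems}
Our algorithm approximates the count at every capacity, although only the count at $T$ is requested.
How much can be saved by concentrating on $T$? In particular, is there an equally simple
deterministic algorithm whose running time is near-quadratic in $n$?

\subsection{Paper Organization}
Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:balanced} proves the Balancing
Lemma, and Section~\ref{sec:fptas} uses it to prove Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Assumptions.}
After sorting, we may assume that $0\le w_1\le\cdots\le w_n$.

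\paragraph{Subset Weight and Feasible Subsets.}
Let $[n]\coloneqq\{1,\ldots,n\}$ and $w(I)\coloneqq\sum_{i\in I}w_i$. For a group $G\subseteq[n]$
and $t\in\Z$, put
\[
    \Omega_G[t]\coloneqq\{I\subseteq G: w(I)\le t\},
    \qquad
    F_G(t)\coloneqq|\Omega_G[t]|.
\]
Thus $N=F_{[n]}(T)$.

\paragraph{Computational Model.}
As in~\cite{JPS26}, an arithmetic operation or comparison on weights or on counts has unit cost. All
counts that we store are integers of $\cO(n)$ bits.

\paragraph{Concentration.}
We use the following special case of the bounded differences inequality.

\begin{fact}[McDiarmid~\cite{McD89}]
    \label{fact:mcdiarmid}
    Let $m\ge1$ and $0\le k\le m$. Suppose that $\varphi\colon\{0,1\}^k\to\mathbb R$ has average
    zero and changes by at most $2$ when one coordinate is flipped. Then for every $C>0$, the
    fraction of points with $\varphi\ge C$ is at most $e^{-C^2/(2m)}$.
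\end{fact}

\section{Balanced Ranks}
\label{sec:balanced}

In this section, $G\subseteq[n]$ is a group of $m\ge2$ items.

\begin{definition}[Parity partition~\cite{JPS26}]
    If the items of $G$ are $i_1<i_2<\cdots<i_m$, let $G_o\coloneqq\{i_1,i_3,\ldots\}$ and
    $G_e\coloneqq\{i_2,i_4,\ldots\}$.
\end{definition}

Both halves have at most $m-1$ items. Our goal is the following inequality.

\begin{lemma}[Balancing Lemma]
    \label{lem:balancing}
    Let $x,y\in\Z$, and let $u,v,C$ be positive integers with $u\le F_{G_o}(x)$ and
    $v\le F_{G_e}(y)$. If $\max\{u/v,\,v/u\}\ge 2m^C$, then
    \[
        uv\le 4e^{-C^2/(2m)}\,F_G(x+y).
    \]
\end{lemma}

\subsection{Comparing the Two Halves}

\begin{fact}
    \label{fact:halves}
    For all $t\in\Z$, we have $F_{G_e}(t)\le F_{G_o}(t)\le 2F_{G_e}(t)$.
\end{fact}

\begin{proof}
    Replacing every item $i_k$ of a set by $i_{k-1}$ does not increase its weight. This maps
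    $\Omega_{G_e}[t]$ injectively into $\Omega_{G_o}[t]$. It also maps the members of
    $\Omega_{G_o}[t]$ that avoid $i_1$ injectively into $\Omega_{G_e}[t]$. Those members make up at
    least half of $\Omega_{G_o}[t]$, since deleting $i_1$ keeps a set feasible.
\end{proof}

\subsection{Balancing Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:balancing}]
    Let $P$ be the set of ordered pairs $(X,Y)$ of subsets of $G_o$ with $w(X)+w(Y)\le x+y$. By
    Fact~\ref{fact:halves},
    \[
        |P|=\sum_{X\subseteq G_o}F_{G_o}\bigl(x+y-w(X)\bigr)
        \le 2\sum_{X\subseteq G_o}F_{G_e}\bigl(x+y-w(X)\bigr)=2F_G(x+y).
    \]
    The same fact gives $v\le F_{G_o}(y)$. It therefore suffices to deduce
    \begin{equation}
        \label{eq:goal}
        uv/2\le e^{-C^2/(2m)}\,|P|
    \end{equation}
    from $u\le F_{G_o}(x)$, $v\le F_{G_o}(y)$, and the bound on the ratio. This statement is
    symmetric in $(u,x)$ and $(v,y)$, so assume $v\ge 2m^Cu$.

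    Fix a family $\mathcal A\subseteq\Omega_{G_o}[x]$ of exactly $u$ sets. For $X,Y\subseteq G_o$,
    define
    \[
        d(X)\coloneqq\min_{A\in\mathcal A}|X\mathbin{\triangle}A|,
        \qquad
        \varphi(X,Y)\coloneqq d(Y)-d(X).
    \]
    We prove~\eqref{eq:goal} by counting the pairs in $P$ with $\varphi\ge C$ in two ways.

    \emph{There are at least $uv/2$ such pairs.}
    A set with $d\le C$ is reached from a member of $\mathcal A$ in $C$ steps, each of which toggles
    one item or does nothing. So there are at most $u(|G_o|+1)^C\le um^C\le v/2$ such sets, and at
    least $v/2$ sets $Y\in\Omega_{G_o}[y]$ have $d(Y)>C$. Each of these, together with any
    $X\in\mathcal A$, forms a pair in $P$ with $\varphi(X,Y)=d(Y)>C$.

    \emph{There are at most $e^{-C^2/(2m)}|P|$ such pairs.}
    Partition $P$ into classes according to $(X\cap Y,\,X\cup Y)$. This data determines
    $w(X)+w(Y)$, so a class contains every way of assigning the items of $X\mathbin{\triangle}Y$ to
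    $X$ or to $Y$. Each class is thus a cube of dimension at most $m$. Exchanging $X$ and $Y$
    preserves the class and negates $\varphi$, so $\varphi$ has average zero on it. Reassigning one
    item changes each of $d(X)$ and $d(Y)$ by at most $1$, and hence $\varphi$ by at most $2$. Now
    apply Fact~\ref{fact:mcdiarmid} to each class and sum.
\end{proof}

\section{FPTAS for \#Knapsack}
\label{sec:fptas}

The first two subsections set up a one-sided version of the tools of~\cite{GMW18}, with proofs. We
then give the algorithm, and finally its merging step.

\subsection{Count Functions and Their Approximations}

All functions below map $\Z$ to $\Z_{\ge0}$ and have finite support. We store a function $f$ as a
list of entries $(x,c)$, each adding \emph{mass} $c$ at \emph{position} $x$. Positions may repeat,
and $|f|$ denotes the length of the list. Our lists have length $\poly(n/\eps)$ and our precision
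parameters $\delta$ are at least $1/\poly(n/\eps)$, so $\tcO$ absorbs $\log|f|$ and $\log(1/\delta)$.

Prefix sums and convolutions are written
\[
    f^{\le}(t)\coloneqq\sum_{x\le t}f(x),
    \qquad
    (f\star g)(t)\coloneqq\sum_{x+y=t}f(x)g(y).
\]
The \emph{count function} $f_G(t)$ is the number of subsets of $G$ of weight exactly $t$. Thus
$f_G^{\le}=F_G$, and $f_{G\cup H}=f_G\star f_H$ for disjoint $G$ and $H$.

\begin{definition}[Loss]
    For $\alpha\ge0$, we say that $g$ \emph{approximates $f$ with loss $\alpha$} if
    $(1-\alpha)f^{\le}(t)\le g^{\le}(t)\le f^{\le}(t)$ for all $t\in\Z$.
\end{definition}

\begin{fact}[Losses add]
    \label{fact:losses}
    Suppose that $g$ approximates $f$ with loss $\alpha$.
    \begin{enumerate}
        \item If $h$ approximates $g$ with loss $\beta$, then $h$ approximates $f$ with loss
            $\alpha+\beta$.
        \item If $g'$ approximates $f'$ with loss $\beta$, then $g\star g'$ approximates
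            $f\star f'$ with loss $\alpha+\beta$.
    \end{enumerate}
\end{fact}

\begin{proof}
    The first part holds because
    $0\le f^{\le}-h^{\le}\le\alpha f^{\le}+\beta g^{\le}\le(\alpha+\beta)f^{\le}$. For the second,
    the identity $(g\star g')^{\le}(t)=\sum_x g(x)\,(g')^{\le}(t-x)$ shows that $g\star g'$
    approximates $g\star f'$ with loss $\beta$. Likewise, $g\star f'$ approximates $f\star f'$ with
    loss $\alpha$. Apply the first part.
\end{proof}

\subsection{Sparsification}

For $\delta\in(0,1]$, define integer ranks by $r_0\coloneqq0$ and
$r_{i+1}\coloneqq\lfloor(1+\delta)r_i\rfloor+1$. Then $r_1=1$, and since $1+\delta\ge2^\delta$,
\begin{equation}
    \label{eq:growth}
    r_j/r_i\ge 2^{\delta(j-i)}\qquad\text{for all } j\ge i\ge1.
\end{equation}
The list $\Sp_\delta(g)$ has one entry for each $i\ge1$ such that $r_i$ is at most the total mass of
$g$. Its $i$th entry is
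\[
    (x_i,\;r_i-r_{i-1}),\qquad\text{where}\quad x_i\coloneqq\min\{t: g^{\le}(t)\ge r_i\}.
\]

\begin{lemma}[Sparsification]
    \label{lem:sparse}
    Let $g$ have total mass at most $2^k$, where $k\ge1$. Then $\Sp_\delta(g)$ approximates $g$ with
    loss $\delta$, has at most $1+k/\delta$ entries, and can be computed in $\tcO(|g|+k/\delta)$
    time.
\end{lemma}

\begin{proof}
    We have $x_i\le t$ exactly when $r_i\le g^{\le}(t)$. So the prefix sum of $\Sp_\delta(g)$ at $t$
    telescopes to the largest $r_i$, with $i\ge0$, that is at most $g^{\le}(t)$. As $g^{\le}(t)$ is
    an integer smaller than $r_{i+1}$, it is at most $(1+\delta)r_i$. Hence
    $0\le g^{\le}(t)-r_i\le\delta g^{\le}(t)$. The bound on the length follows
    from~\eqref{eq:growth}. To compute the list, sort $g$ by position and scan it once.
\end{proof}

\subsection{The Algorithm}

The next lemma, proved in Section~\ref{sec:merging}, is the only place where balancing is used.

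\begin{lemma}[Merging Lemma]
    \label{lem:merging}
    Let $G$ have $m\ge2$ items, and let $\delta\in(0,1]$. Suppose that $g_o$ and $g_e$ approximate
    $f_{G_o}$ and $f_{G_e}$ with losses $\alpha_o$ and $\alpha_e$. In
    $\tcO(|g_o|+|g_e|+m^{3/2}/\delta^2)$ time, one can compute a list of length
    $\tcO(m^{3/2}/\delta^2)$ that approximates $f_G$ with loss $\alpha_o+\alpha_e+3\delta$.
\end{lemma}

Set $D\coloneqq\lceil\log_2n\rceil+1$ and $R\coloneqq\lceil 3nD/\eps\rceil$. For a group $G$ of $m$
items, the procedure $\textsc{Count}(G)$ works as follows.
\begin{enumerate}
    \item \emph{Leaf, $m\le R^{2/5}$.} Start with $g=f_\varnothing$. For each $i\in G$ in turn,
        replace $g$ by $\Sp_{1/R}(g\star f_{\{i\}})$. Return $g$. (This is the item-by-item
        algorithm of~\cite{Halman16,GMW18}.)
    \item \emph{Internal node, $m>R^{2/5}$.} Compute $\textsc{Count}(G_o)$ and
        $\textsc{Count}(G_e)$, and return their merge under Lemma~\ref{lem:merging} with
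        $\delta=m/R$. The lemma applies because $2\le m\le R$.
\end{enumerate}
The algorithm computes $g=\textsc{Count}([n])$ and outputs $\widetilde N\coloneqq g^{\le}(T)$.

The recursion tree has at most $D$ levels, and the groups on each level are disjoint. Therefore
\begin{equation}
    \label{eq:tree}
    \sum_{\text{nodes }G}|G|\le nD.
\end{equation}

\paragraph{Correctness.}
By Fact~\ref{fact:losses} and Lemma~\ref{lem:sparse}, a leaf $G$ approximates $f_G$ with loss
$|G|/R$. An internal node $G$ adds $3|G|/R$ to the combined loss of its children.
By~\eqref{eq:tree}, the root has loss at most $3nD/R\le\eps$. Hence
$(1-\eps)N\le\widetilde N\le N$.

\paragraph{Time Complexity.}
A leaf with $m$ items performs $m$ steps on lists of length $\cO(mR)$, and $m^2R\le mR^{7/5}$. At an
internal node with $m$ items,
\[
    m^{3/2}/\delta^2=m\cdot R^2/m^{3/2}\le mR^{7/5}.
\]
So every node $G$ returns a list of length $\tcO(|G|R^{7/5})$. It also spends $\tcO(|G|R^{7/5})$
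time, including the time to read its children's lists. By~\eqref{eq:tree}, the total time is
$\tcO(nR^{7/5})=\tcO(n^{2.4}/\eps^{1.4})$. This proves Theorem~\ref{thm:main}, given the Merging
Lemma.

\subsection{Merging Lemma}
\label{sec:merging}

\begin{proof}[Proof of Lemma~\ref{lem:merging}]
    Set
    \[
        L\coloneqq\bigl\lceil\log_2(4m^2/\delta^3)\bigr\rceil,\qquad
        C\coloneqq\bigl\lceil\sqrt{2mL}\,\bigr\rceil,\qquad
        B\coloneqq\lceil CL/\delta\rceil=\tcO(\sqrt m/\delta).
    \]
    These choices give $4e^{-C^2/(2m)}\le\delta^3/m^2$ and $2^{\delta B}\ge2^{CL}\ge2m^C$.

    Compute $\Sp_\delta(g_o)$ and $\Sp_\delta(g_e)$, and call their positions $x_1,x_2,\ldots$ and
    $y_1,y_2,\ldots$. Both $g_o$ and $g_e$ have total mass at most $2^{m-1}$, so each new list has
    at most $1+(m-1)/\delta\le m/\delta$ entries. Their convolution $h$ consists of the entries
    \[
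        \bigl(x_i+y_j,\;(r_i-r_{i-1})(r_j-r_{j-1})\bigr)
    \]
    over all pairs $(i,j)$. By Fact~\ref{fact:losses}, $h$ approximates $f_G$ with loss
    $\alpha_o+\alpha_e+2\delta$. We output the list $g$ of only those entries with $|i-j|\le B$.
    There are at most $(2B+1)m/\delta=\tcO(m^{3/2}/\delta^2)$ of them, and enumerating them directly
    gives the stated time bound.

    Fix $t$, and consider an omitted pair $(i,j)$ with $x_i+y_j\le t$. By construction,
    \[
        r_i\le g_o^{\le}(x_i)\le F_{G_o}(x_i)
        \qquad\text{and}\qquad
        r_j\le g_e^{\le}(y_j)\le F_{G_e}(y_j).
    \]
    By~\eqref{eq:growth}, the larger of $r_i$ and $r_j$ is at least $2^{\delta B}\ge2m^C$ times the
    smaller. Lemma~\ref{lem:balancing} therefore shows that the mass of this entry is at most
    \[
        r_ir_j\le4e^{-C^2/(2m)}F_G(x_i+y_j)\le\frac{\delta^3}{m^2}\,F_G(t).
    \]
    There are at most $m^2/\delta^2$ pairs in all, so
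    $0\le h^{\le}(t)-g^{\le}(t)\le\delta F_G(t)$. Hence $g$ approximates $f_G$ with loss
    $\alpha_o+\alpha_e+3\delta$.
\end{proof}

\begin{thebibliography}{CMMZ26}

\bibitem[CMMZ26]{CMMZ26}
Lin Chen, Biyou Ma, Yuchen Mao, and Guochuan Zhang.
Approximately counting knapsack solutions in almost linear time.
arXiv:2611.41067, 2026.

\bibitem[Dye03]{Dyer03}
Martin Dyer.
Approximate counting by dynamic programming.
In \emph{STOC}, 2003.

\bibitem[FJ25]{FJ25}
Weiming Feng and Ce Jin.
Approximately counting knapsack solutions in subquadratic time.
In \emph{SODA}, 2025.

\bibitem[GKM$^+$11]{GKMSVV11}
Parikshit Gopalan, Adam Klivans, Raghu Meka, Daniel \v{S}tefankovi\v{c}, Santosh Vempala, and Eric
Vigoda.
An FPTAS for \#Knapsack and related counting problems.
In \emph{FOCS}, 2011.

\bibitem[GMW18]{GMW18}
Pawe{\l} Gawrychowski, Liran Markin, and Oren Weimann.
A faster FPTAS for \#Knapsack.
In \emph{ICALP}, 2018. arXiv:1802.05791.

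\bibitem[Hal16]{Halman16}
Nir Halman.
A deterministic fully polynomial time approximation scheme for counting integer knapsack solutions
made easy.
In \emph{APPROX/RANDOM}, 2016.

\bibitem[JPS26]{JPS26}
Ce Jin, Jaewoo Park, and Barna Saha.
Faster deterministic approximation for counting knapsack.
arXiv:2610.14595, 2026.

\bibitem[McD89]{McD89}
Colin McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, London Math.\ Soc.\ Lecture Note Ser.~141, pages 148--188, 1989.

\bibitem[MS04]{MS04}
Ben Morris and Alistair Sinclair.
Random walks on truncated cubes and sampling 0-1 knapsack solutions.
\emph{SIAM Journal on Computing}, 34(1), 2004.

\bibitem[OV12]{OV12}
Yann Ollivier and C\'edric Villani.
A curved Brunn--Minkowski inequality on the discrete hypercube, or: What is the Ricci curvature of
the discrete hypercube?
\emph{SIAM Journal on Discrete Mathematics}, 26, 2012. arXiv:1011.4779.

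\bibitem[RT14]{RT14}
Romeo Rizzi and Alexandru~I. Tomescu.
Faster FPTASes for counting and random generation of knapsack solutions.
In \emph{ESA}, 2014.

\bibitem[\v{S}VV12]{SVV12}
Daniel \v{S}tefankovi\v{c}, Santosh Vempala, and Eric Vigoda.
A deterministic polynomial-time approximation scheme for counting knapsack solutions.
\emph{SIAM Journal on Computing}, 41(2), 2012.

\end{thebibliography}
\end{document}
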